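\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sa}{\mathsf{S}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ro}[2]{|#1\rangle\langle #2|}

\begin{document}
\title[Quantized Kac--Moody flag manifolds]{Quantized Kac--Moody flag manifolds\\ and their irreducible $*$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the correspondence between Schubert cells and irreducible $*$-representations of quantized flag manifolds to all symmetrizable Kac--Moody algebras, all parabolic subalgebras and all $q\in(0,1)$. The cells parametrize the irreducible normal $*$-representations of positive energy. Both conditions are automatic in finite type. For an infinite-dimensional flag manifold the energy condition cannot be omitted: the commutants of normal factor representations on separable spaces are then exactly the injective factors with separable predual. Without any energy condition, we classify the irreducible normal $*$-representations by the germs at infinity of pure $q$-symmetric states on an infinite tensor product.
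\end{abstract}
\maketitle

\section{Introduction}
Let $U$ be a compact, simply connected, simple Lie group and let $0<q<1$. By a theorem of Soibel'man \cite{S}, the irreducible $*$-representations of $\C_q[U]$ correspond to the symplectic leaves of $U$. On a generalized flag manifold $U/K_S$ the leaves are the Schubert cells (Lu \& Weinstein \cite{LW}), so they are indexed by the set $W^S$ of minimal representatives of $W/W_S$.

Stokman \& Dijkhuizen \cite{SD} introduced the factorized $*$-subalgebra $A_S$ of $\C_q[U/K_S]$ and proved that its irreducible $*$-representations are indexed by $W^S$. They showed that $A_S=\C_q[U/K_S]$ for full flag manifolds and for certain Gel'fand pairs. Stokman \cite{St} proved this equality for every $S$. Neshveyev \& Tuset \cite{NT} treated the quotients of $U$ by all closed Poisson--Lie subgroups and determined the topology of the spectrum. For other Poisson structures in type $A$, see De Commer \& Moore \cite{DM} and Moore \cite{Mo}.

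Flag manifolds and Schubert cells exist for every Kac--Moody algebra, and one may ask whether the correspondence persists there. The closest result known to us is due to Narayanan \cite{N}. In affine type he constructed highest weight modules over a quantized function algebra and, under a minimality hypothesis, matched their irreducible quotients with Weyl group elements. The method of \cite{S} and \cite{SD} meets two obstacles. The commutation relations between matrix coefficients become infinite sums. More seriously, that method starts from a minimal weight whose matrix coefficients act nontrivially, and such a weight need not exist.

In this paper we answer the question for an arbitrary symmetrizable Kac--Moody algebra $\g$. We take $A_S$ to consist of the sums $\sum T_{ab}C_a^*C_b$, where the $C_a$ are the quantized Pl\"ucker coordinates and $T$ is a bounded matrix. A $*$-representation is called normal if it respects these sums. It has positive energy if a grading of $A_S$ is implemented by a nonnegative selfadjoint operator. In affine type one may take the grading by loop rotation.

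Our main result (Theorem \ref{main}) is that the irreducible normal $*$-representations of positive energy are parametrized by the Schubert cells, and that every normal $*$-representation of positive energy is a direct sum of these. Inclusion of their kernels is governed by the Bruhat order. The classification extends to torus bundles over the flag manifold, and so to the group itself (Theorem \ref{bundles}). In finite type every $*$-representation is normal and has positive energy. Given the factorization theorems of \cite{St} and \cite{NT}, our theorems therefore contain the classifications in \cite{S}, \cite{SD}, \cite{St} and \cite{NT}.

We also determine what happens without the energy condition. All irreducible normal $*$-representations are classified by the germs at infinity of certain states on an infinite tensor power of a highest weight module (Theorem \ref{germs}). The Schubert cells give the germs of constant sequences of extremal vectors. If $W^S$ is infinite there are many other germs: the representation category of the CAR algebra embeds fully in that of $A_S$. On the other hand, every normal $*$-representation generates an injective von Neumann algebra. Thus the unrestricted correspondence holds precisely for the finite-dimensional flag manifolds, and Theorem \ref{wild} measures its failure for the others.

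The new ingredients are a positivity property of the braiding (Lemma \ref{Tf}) and an inequality which forces the weights in successive tensor factors to drift downwards (Lemma \ref{drift}). Together they replace the minimal weight. The point of view is borrowed from the $q$-exchangeable sequences of Gnedin \& Olshanski \cite{GO} and from the zero energy states of the $q$-deformed ferromagnet of Gottstein \& Werner \cite{GW}. The approximation of quantized flag manifolds by matrix algebras was studied in rank one by Vaes \& Vergnioux \cite{VV}. In finite type it was developed by Bhattacharjee, Giselsson \& Neshveyev \cite{BGN}, from an asymptotic property of Clebsch--Gordan coefficients which they conjectured and verified for certain weights of $SU(n)$. Lemma \ref{asym} is an estimate of that kind. Section 6 adapts a construction of Glimm \cite{G}.

Section 2 contains the properties of the braiding that we need. In section 3 we define the quantized function algebras. In section 4 we describe their normal states and classify all irreducible normal $*$-representations. Section 5 identifies the representations associated with Schubert cells. Section 6 deals with the remaining ones.

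\section{Preliminaries on the quantized enveloping algebra $U_q(\g)$}
Let $\g$ be a symmetrizable Kac--Moody algebra with linearly independent simple roots $\alpha_i$ ($i\in I$, $I$ finite), root lattice $Q\supset Q^+$ and Weyl group $W$. We scale the invariant form so that $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer. Fix real fundamental weights $\varpi_i$, and put $P_+=\sum\mathbb{Z}_+\varpi_i$ and $\rho=\sum\varpi_i$. We write $\mu\leq\nu$ if $\nu-\mu\in Q^+$.

Fix $q\in(0,1)$ and put $q_i=q^{d_i}$. The Hopf $*$-algebra $U_q(\g)$ has the usual generators $E_i,F_i,K_\nu$, with $\nu$ in a lattice of full rank containing $Q$. The element $K_\nu$ is group-like and selfadjoint, and acts on vectors of weight $\mu$ by $q^{(\nu,\mu)}$. With $K_i=K_{\alpha_i}$, our conventions are
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
F_i^*=q_iK_i^{-1}E_i .
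\]
We write $\Sa$ for the antipode and use Sweedler's notation. Let $U^+$ and $U^-$ be generated by the $E_i$ and the $F_i$ respectively, and let $U_i$ be generated by $E_i,F_i,K_i^{\pm1}$.

Tanisaki \cite{T} proved that, for $q$ not a root of unity, the Drinfeld pairing $\tau:U^-_{-\gamma}\times U^+_\gamma\to\C$ is nondegenerate and the integrable highest weight modules have the classical characters. It follows that the irreducible module of highest weight $\lambda\in P_+$ is unitarizable. Indeed, the Gram matrix of the vectors $F_{i_1}\cdots F_{i_k}v_\lambda$ of a given weight is continuous and of constant rank for $q\in(0,1]$, and it is positive semidefinite at $q=1$ by \cite[Thm.\ 11.7]{Kac}.

We write $V(\lambda)$ for the Hilbert space completion of this module and $v_\lambda$ for a unit highest weight vector. Elements of $U_q(\g)$ are only applied to finite sums of weight vectors. For weights $\mu,\nu$ of $V(\lambda)$ we have by \cite[Prop.\ 11.4]{Kac}
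\begin{equation}\label{weights}
(\lambda,\lambda)-(\mu,\nu)\in\mathbb{Z}_+,\quad\text{with value $0$ if and only if }\mu=\nu\in W\lambda .
\end{equation}
Tensor products of the $V(\lambda)$ are orthogonal sums of irreducible integrable highest weight modules. We identify $V(\lambda_1+\dots+\lambda_n)$ with the summand of $V(\lambda_1)\otimes\dots\otimes V(\lambda_n)$ generated by $v_{\lambda_1}\otimes\dots\otimes v_{\lambda_n}$. The orthogonal projection onto this summand is always denoted by $\Pi$.

Let $\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma$ be the canonical element of $\tau$, where $\tau$ is normalized as in \cite[6.12]{J}, so that $\tau(F_i,E_i)=(q_i^{-1}-q_i)^{-1}$. For weight vectors $u\in V(\lambda)$ and $v\in V(\mu)$ put
\begin{equation}\label{sigma}
\sigma_{\lambda,\mu}(u\otimes v)=q^{(\lambda,\mu)-(\wt u,\wt v)}\sum_{\gamma\in Q^+}\Theta_\gamma(v\otimes u).
\end{equation}
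This is the braiding, scaled to be the identity on $V(\lambda+\mu)$. We use three standard facts (cf.\ \cite[Ch.\ 4, 32]{L}, \cite[Ch.\ 7]{J}, \cite{Dr}). The map $\sigma_{\lambda,\mu}$ is a module map. It satisfies
\[
\sigma_{\lambda+\lambda',\mu}=(\sigma_{\lambda,\mu}\otimes1)(1\otimes\sigma_{\lambda',\mu})\quad\text{on }V(\lambda+\lambda')\otimes V(\mu).
\]
Finally, $\sigma_{\mu,\lambda}\sigma_{\lambda,\mu}$ acts on a summand of highest weight $\nu$ by $q^{\kappa(\lambda+\mu)-\kappa(\nu)}$, where $\kappa(\nu)=(\nu,\nu+2\rho)$.

\begin{Lem}\label{theta}
There is a basis $Y_\gamma$ of $U^-_{-\gamma}$ such that $\Theta_\gamma=\sum_{y\in Y_\gamma}y\otimes K_\gamma y^*$.
\end{Lem}
\begin{proof}
The skew derivations $r_i,r_i'$ of $U^-$ satisfy
\[
[E_i,y]=\frac{K_ir_i(y)-r_i'(y)K_i^{-1}}{q_i-q_i^{-1}},\qquad
\tau(y,xE_i)=\tau(F_i,E_i)\,\tau(r_i'(y),x)
\]
(cf.\ \cite[6.15, 6.17]{J}). Take $\nu=m\rho$ and let $m\to\infty$. Since $q<1$, induction on $\gamma$ gives $\tau(y,x)=\lim q^{(\nu,\gamma)}(xyv_\nu,v_\nu)$ for $y\in U^-_{-\gamma}$ and $x\in U^+_\gamma$. Therefore
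\[
\tau(y,K_\gamma y'^*)=\lim q^{2(\nu,\gamma)}(yv_\nu,y'v_\nu).
\]
The left side is a nondegenerate form on $U^-_{-\gamma}$ and the right side is positive semidefinite. Take for $Y_\gamma$ an orthonormal basis.
\end{proof}

For the rest of the paper we fix $S\subsetneq I$ and put
\[
\Lambda=\sum_{i\notin S}\varpi_i,\qquad V=V(\Lambda),\qquad V_n=V(n\Lambda)\subset V^{\otimes n},\qquad\sigma_{m,n}=\sigma_{m\Lambda,n\Lambda}.
\]
The stabilizer of $\Lambda$ is $W_S=\langle s_i\mid i\in S\rangle$. So $w\mapsto w\Lambda$ is a bijection from the set $W^S$ of minimal coset representatives onto $W\Lambda$.

\begin{Lem}\label{gap}
The map $\sigma_{\lambda,\mu}$ is a contraction with adjoint $\sigma_{\mu,\lambda}$. On the orthogonal complement of $V_{m+n}$, the norm of $\sigma_{m,n}$ is at most $q^{(m+n)/2}$.
\end{Lem}
\begin{proof}
Let $u,u'\in V(\lambda)$ have weights $a-\gamma,a$, and let $v,v'\in V(\mu)$ have weights $b,b-\gamma$. By Lemma \ref{theta},
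\begin{equation}\label{entries}
(\sigma_{\lambda,\mu}(u\otimes v),v'\otimes u')=q^{(\lambda,\mu)-(a,b)+(\gamma,a+b)}\sum_{y\in Y_\gamma}(yv,v')(u,yu').
\end{equation}
The symmetry of this expression gives $\sigma_{\lambda,\mu}^*=\sigma_{\mu,\lambda}$. Hence the squared norm of $\sigma_{\lambda,\mu}$ on a summand of highest weight $\nu=\lambda+\mu-\beta$ is $q^{(\lambda+\mu+\nu+2\rho,\beta)}\leq q^{(\lambda+\mu,\beta)}$. If $\lambda,\mu$ are multiples of $\Lambda$ and $\beta\neq0$, then $\beta$ involves some $\alpha_i$ with $i\notin S$, so $(\Lambda,\beta)\geq1$.
\end{proof}

For a vector $f\in V(\lambda)$ of weight $\mu$, define $T_f\in\B(V(\lambda))$ by
\[
(T_fu,u')=(\sigma_{\lambda,\lambda}(u\otimes f),u'\otimes f).
\]
We write $\ro uv$ for the operator $(\,\cdot\,,v)u$. Formula \eqref{entries} gives the following.

\begin{Lem}\label{Tf}
We have
\[
T_f=q^{(\lambda,\lambda)-(\mu,\mu)}\sum_{\gamma\in Q^+}q^{2(\gamma,\mu)}\sum_{y\in Y_\gamma}\ro{yf}{yf}.
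\]
In particular $T_f\geq q^{(\lambda,\lambda)-(\mu,\mu)}\ro ff$, and $T_f$ vanishes on $V(\lambda)_\nu$ unless $\nu\leq\mu$. \qed
\end{Lem}

\section{Quantized function algebras on Kac--Moody flag manifolds}
We consider linear maps from $U_q(\g)$ to spaces of bounded Hilbert space operators. They are multiplied and conjugated by
\[
(fg)(X)=f(X_{(1)})g(X_{(2)}),\qquad f^*(X)=f(\Sa(X)^*)^*.
\]
An operator $T$ is identified with $X\mapsto\varepsilon(X)T$. The scalar valued maps form the $*$-algebra $U_q(\g)^*$. Define $z_\lambda:U_q(\g)\to\B(\C,V(\lambda))$ by $z_\lambda(X)=Xv_\lambda$. Its components are the quantized Pl\"ucker coordinates $C_v(X)=(Xv_\lambda,v)$.

\begin{Lem}
For $\lambda,\mu\in P_+$ we have
\begin{equation}\label{relations}
z_\lambda^*z_\lambda=1,\qquad (z_\lambda\otimes1)z_\mu=z_{\lambda+\mu},\qquad
z_\lambda z_\mu^*=(z_\mu^*\otimes1)\,\sigma_{\lambda,\mu}\,(z_\lambda\otimes1).
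\end{equation}
\end{Lem}
\begin{proof}
Since $z_\mu^*(X)v=(\Sa(X)v,v_\mu)$, the first relation is the antipode axiom. The second is clear. Evaluate the right side of the third at $X$ and apply it to a weight vector $v\in V(\mu)$. We have $Xv_\lambda\otimes v=\Delta(X_{(1)})(v_\lambda\otimes\Sa(X_{(2)})v)$, and $\sigma_{\lambda,\mu}$ is a module map. So the result is
\[
(\langle v_\mu|\otimes X_{(1)})\,\sigma_{\lambda,\mu}(v_\lambda\otimes\Sa(X_{(2)})v).
\]
Only the term $\gamma=0$ of \eqref{sigma} contributes. We obtain $(\Sa(X_{(2)})v,v_\mu)X_{(1)}v_\lambda$, which is $(z_\lambda z_\mu^*)(X)v$.
\end{proof}

For a bounded operator $T:V(\mu)\to V(\lambda)$ put $c(T)=z_\lambda^*Tz_\mu\in U_q(\g)^*$. We call $T$ a symbol of $c(T)$. Note that $c(\ro uv)=C_u^*C_v$. The explicit formula
\[
c(T)(X)=(TX_{(2)}v_\mu,\Sa(X_{(1)})^*v_\lambda)
\]
makes sense for any sesquilinear form $T$ on the uncompleted modules.

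\begin{Prop}\label{symbols}
For fixed $\lambda,\mu$ the map $c$ is injective, even on sesquilinear forms. For bounded $T:V(\mu)\to V(\lambda)$ and $T':V(\mu')\to V(\lambda')$ we have $c(T)^*=c(T^*)$ and
\begin{align}
c(T)&=c\bigl(\Pi(1_{V(\nu)}\otimes T)\Pi\bigr)\qquad(\nu\in P_+),\label{raise}\\
c(T)c(T')&=c\bigl(\Pi(1\otimes T)\sigma_{\mu,\lambda'}(1\otimes T')\Pi\bigr).\label{product}
\end{align}
\end{Prop}
\begin{proof}
The formulas follow at once from \eqref{relations}. Injectivity means that $v_\mu\otimes\overline{v_\lambda}$ is cyclic for the action $X(u\otimes\overline{u'})=X_{(2)}u\otimes\overline{\Sa(X_{(1)})^*u'}$. Applying the $F_i$ produces all $u\otimes\overline{v_\lambda}$. Applying the $E_i$ then produces all $u\otimes\overline{u'}$, by induction on the height of $\lambda-\wt u'$.
\end{proof}

Put $P(S^c)=\sum_{i\notin S}\mathbb{Z}\varpi_i$ and $P_+(S^c)=P(S^c)\cap P_+$.

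\begin{Def}
For a subgroup $L\subset P(S^c)$, let $A_{S,L}\subset U_q(\g)^*$ be the unital $*$-algebra spanned by the $c(T)$ with $T\in\B(V(\mu),V(\lambda))$, where $\lambda,\mu\in P_+(S^c)$ and $\mu-\lambda\in L$. We write $A_S=A_{S,0}$. A state, or a unital $*$-representation by bounded operators, is called normal if its composition with $c$ is weak$^*$ continuous on each $\B(V(\mu),V(\lambda))$.
\end{Def}

The algebra $A_{S,L}$ is graded by $\deg c(T)=\mu-\lambda$, because $c(T)(XK_\nu)=q^{(\nu,\mu-\lambda)}c(T)(X)$. Its part of degree zero is $A_S$.

\begin{rem}\label{finite}
If $\g$ is of finite type, normality is automatic and $A_S$ is the factorized $*$-algebra of \cite{SD}. It equals $\C_q[U/K_S]$ by \cite{St}. More generally, the $A_{S,L}$ are the quantized function algebras of the quotients of $U$ by its proper closed Poisson--Lie subgroups \cite[\S2]{NT}. The choice $S=\emptyset$, $L=P(S^c)$ gives the group itself.
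\end{rem}

By \eqref{raise}, $A_S$ is the increasing union of the spaces $c(\B(V_n))$. So each $a\in A_S$ has a unique symbol $a^{(n)}\in\B(V_n)$ for all large $n$, and $\|a^{(n)}\|$ is nonincreasing in $n$. For weight vectors $f,u,v\in V_n$, the relations \eqref{relations} and \eqref{product} give
\begin{equation}\label{square}
C_fC_f^*=c(T_f),\qquad (C_f^*C_u)^*(C_f^*C_v)=c\bigl(\Pi(T_f\otimes\ro uv)\Pi\bigr).
\end{equation}

\begin{Lem}\label{sum}
If $f$ runs through an orthonormal weight basis of $V(\lambda)$, then $\sum_fq^{2(\rho,\lambda-\wt f)}T_f=1$ in the strong operator topology.
\end{Lem}
\begin{proof}
We have $\Sa^2(F_i)=q^{2(\rho,\alpha_i)}F_i$. Hence
\[
\sum_fq^{2(\rho,\lambda-\wt f)}(C_fC_f^*)(X)=(\Sa(X_{(2)})\Sa^2(X_{(1)})v_\lambda,v_\lambda)=\varepsilon(X).
\]
By Lemma \ref{Tf}, the sum in the statement is finite on each weight space. It therefore equals $1$ as a form, by Proposition \ref{symbols}. Its terms are positive, so it converges strongly.
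\end{proof}

\begin{Lem}\label{asym}
Let $a,b\in c(\B(V_n))$ and $N\geq2n$. Then
\[
\|(ab)^{(N)}-a^{(N)}b^{(N)}\|\leq q^{N/2}\|a^{(n)}\|\,\|b^{(n)}\|.
\]
\end{Lem}
\begin{proof}
Put $m=N-2n$. Let $R$ be the compression of $1\otimes\sigma_{n,n}$ to the subspace $V_{m+n}\otimes V_n$ of $V_m\otimes V_n\otimes V_n$. By \eqref{raise} and \eqref{product},
\[
(ab)^{(N)}-a^{(N)}b^{(N)}=\Pi(1\otimes a^{(n)})(R-\Pi)(1\otimes b^{(n)})\Pi .
\]
Since $\Pi\sigma_{m,n}=\Pi$, we have
\[
R=(\Pi\otimes1)(\sigma_{m,n}\otimes1)(1\otimes\sigma_{n,n})=(\Pi\otimes1)\sigma_{m+n,n},
\]
where the range of $\sigma_{m+n,n}$ is viewed inside $V_n\otimes V_m\otimes V_n$. Now $R$ is the identity on $V_N$. By Lemma \ref{gap}, its norm on the complement of $V_N$ is at most $q^{N/2}$.
\end{proof}

\section{Normal states of $A_S$}
Let $\mathcal{M}$ be the $C^*$-inductive limit of the algebras $\B(V^{\otimes n})$ under $T\mapsto1\otimes T$. The $k$th tensor factor \emph{from the right} is called site $k$.

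\begin{Def}
A state $\omega$ of $\mathcal{M}$ is $q$-symmetric if, for every $n$, its restriction to $\B(V^{\otimes n})$ is normal and supported on $V_n$.
\end{Def}

The $q$-symmetric states form a face of the state space of $\mathcal{M}$.

\begin{Lem}\label{cp}
If $\pi$ is a normal $*$-representation or a normal state of $A_S$, then $\pi\circ c$ is completely positive on $\B(V_n)$.
\end{Lem}
\begin{proof}
By \eqref{square}, Lemma \ref{sum} and normality, we have the weakly convergent sum
\[
\pi(C_u^*C_v)=\sum_fq^{2(\rho,n\Lambda-\wt f)}\,\pi\bigl((C_f^*C_u)^*(C_f^*C_v)\bigr).
\]
So every finite matrix $(\pi(C_u^*C_v))_{u,v}$ indexed by orthonormal weight vectors is positive. This gives complete positivity on the corresponding matrix algebras, and normality extends it to $\B(V_n)$.
\end{proof}

\begin{Prop}\label{definetti}
The formula
\[
\omega(T)=\phi(c(\Pi T\Pi))\qquad(T\in\B(V^{\otimes n}))
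\]
defines an affine bijection from the normal states $\phi$ of $A_S$ onto the $q$-symmetric states $\omega$. The Gel'fand--Naimark--Segal \textup{(}GNS\textup{)} representation $\pi_\phi$ of a normal state is bounded and normal.
\end{Prop}
\begin{proof}
By \eqref{raise} and Lemma \ref{cp}, $\omega$ is a well defined $q$-symmetric state. It determines $\phi$. Conversely, given $\omega$, put $\phi(a)=\omega(a^{(N)})$, where $a^{(N)}$ is extended by zero to $V^{\otimes N}$. This is independent of $N$. Lemma \ref{asym} gives
\[
\phi(b^*a^*ab)=\lim_N\omega\bigl(b^{(N)*}a^{(N)*}a^{(N)}b^{(N)}\bigr).
\]
Hence $\phi$ is positive and $\|\pi_\phi(c(T))\|\leq\|T\|$. By \eqref{product}, the functionals $T\mapsto\phi(b'c(T)b)$ are normal. Together with the norm bound, this shows that $\pi_\phi$ is normal.
\end{proof}

\begin{Prop}\label{injective}
For every normal $*$-representation $\pi:A_S\to\B(H)$, the von Neumann algebras $\pi(A_S)'$ and $\pi(A_S)''$ are injective.
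\end{Prop}
\begin{proof}
By Lemma \ref{cp} there are minimal Stinespring isometries $\Gamma_N:H\to H_N\otimes V_N$ with $\pi(c(T))=\Gamma_N^*(1\otimes T)\Gamma_N$. By Lemma \ref{asym},
\[
\|(1\otimes a^{(N)})\Gamma_N-\Gamma_N\pi(a)\|^2=\bigl\|\pi\bigl(c(a^{(N)*}a^{(N)})-a^*a\bigr)\bigr\|\to0 .
\]
Fix a free ultrafilter. For a bounded sequence $X_N\in\B(H_N)$, let $\Psi((X_N))$ be the weak limit of $\Gamma_N^*(X_N\otimes1)\Gamma_N$ along it. The estimate for $a$ and $a^*$ shows that the unital completely positive map $\Psi$ takes values in $\pi(A_S)'$.

Commutant lifting \cite[Thm.\ 1.3.1]{Ar} gives unital $*$-homomorphisms $j_N:\pi(A_S)'\to\B(H_N)$ with $(j_N(X)\otimes1)\Gamma_N=\Gamma_NX$. Then $\Psi((j_N(X)))=X$. So $\pi(A_S)'$ is a retract of the injective algebra $\prod_N\B(H_N)$. Finally, injectivity passes to commutants.
\end{proof}

We say that two states of $\mathcal{M}$ have the same \emph{germ} if the norm distance between their restrictions to the sites $k>n$ tends to $0$ as $n\to\infty$. We use Powers' criterion \cite{P} in the form of \cite[Cor.\ 2.6.11]{BR}: two pure states of $\mathcal{M}$ which are normal on each $\B(V^{\otimes n})$ have equivalent GNS representations if and only if they have the same germ.

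\begin{Thm}\label{germs}
The correspondence of Proposition \ref{definetti} induces a bijection between the equivalence classes of irreducible normal $*$-representations of $A_S$ and the germs of pure $q$-symmetric states.
\end{Thm}
\begin{proof}
The positive functionals dominated by $\phi$ correspond to the positive contractions in $\pi_\phi(A_S)'$, and they are normal. So $\pi_\phi$ is irreducible if and only if $\phi$ is extreme among normal states. Since the $q$-symmetric states form a face, this holds if and only if $\omega$ is pure.

For either algebra, two distinct pure states $\phi,\psi$ are inequivalent if and only if the segment joining them is a face. Indeed, if they are inequivalent, the GNS representation of $\phi+\psi$ has commutant $\C^2$. If they are given by vectors $\xi,\eta$ in one irreducible representation, then the pure state of $\xi+\eta$ is dominated by a multiple of $\phi+\psi$ and lies outside the segment. So the affine bijection $\phi\mapsto\omega$ preserves equivalence and inequivalence of pure states. Now apply Powers' criterion.
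\end{proof}

For $w\in W^S$ let $v_{w\Lambda}$ be a unit vector of weight $w\Lambda$. The weight $nw\Lambda$ has multiplicity one in $V^{\otimes n}$, so $v_{w\Lambda}^{\otimes n}\in V_n$. The product state $\omega_w$ defined by these vectors is thus pure and $q$-symmetric. We write $\phi_w$ for the corresponding state of $A_S$. By Theorem \ref{germs}, the $\pi_{\phi_w}$ are irreducible and mutually inequivalent.

\section{The $*$-representations associated with Schubert cells}
Let $\phi$ be a normal state and $\omega$ the corresponding $q$-symmetric state. The projections onto weight spaces at the various sites commute. Hence $\omega$ defines a probability measure $\Prob$ on sequences $(\mu_1,\mu_2,\dots)$ of weights of $V$, where $\mu_k$ is the weight at site $k$. We call the height of $\Lambda-\mu$ the \emph{depth} of $\mu$, and write $\delta_k$ for the depth of $\mu_k$. Consider the events
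\[
\Omega_w=\{\mu_k=w\Lambda\text{ for all large }k\}\quad(w\in W^S),\qquad\Omega_\infty=\{\delta_k\to\infty\}.
\]

\begin{Lem}\label{drift}
With probability one, $\Omega_\infty$ or one of the $\Omega_w$ occurs.
\end{Lem}
\begin{proof}
Fix $r\in\mathbb{Z}_+$. Let $p\in\B(V)$ be the projection onto the weights of depth at most $r$, and put
\[
\sigma=\sigma_{1,1},\qquad p_+=(1-p)\otimes p,\qquad p_-=p\otimes(1-p).
\]
By \eqref{sigma} we have $\sigma p_-=p_+\sigma p_-$. Hence $p_-\sigma p_-=0$ and $p_-\sigma=p_-\sigma p_+$. By Lemma \ref{gap}, $\sigma$ is selfadjoint with spectrum in $[-q,1]$. So $\sigma^2\leq q+(1-q)\sigma$, and $\|p_-\sigma\|^2=\|p_-\sigma^2p_-\|\leq q$. For $\xi\in V_2$ we have $\sigma\xi=\xi$, and therefore
\[
\|p_-\xi\|^2\leq q\,\|p_+\xi\|^2 .
\]
The restriction of $\omega$ to the sites $k+1,k$ is a mixture of vector states from $V_2$. With $a_k=\Prob(\delta_k\leq r<\delta_{k+1})$, it follows that
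\[
\Prob(\delta_{k+1}>r)-\Prob(\delta_k>r)\geq(1-q)a_k .
\]
Thus $\sum_ka_k<\infty$ for each $r$. By the Borel--Cantelli lemma, $\delta_k$ converges almost surely in $\mathbb{Z}_+\cup\{\infty\}$.

Now let $p_0$ project onto the sum of the $V_\mu\otimes V_\nu$ with weights $\mu,\nu$ both of depth $r$. Let $p_1\leq p_0$ be obtained by omitting the pairs $\mu=\nu\in W\Lambda$. By \eqref{sigma} we have $p_0\sigma=p_0\sigma(p_0+p_+)$, and $p_0\sigma p_0$ acts on $V_\mu\otimes V_\nu$ as $q^{(\Lambda,\Lambda)-(\mu,\nu)}$ times the flip. So \eqref{weights} gives
\[
\|p_1\xi\|\leq q\|p_1\xi\|+\|p_+\xi\|\qquad(\xi\in V_2).
\]
The probability that $\delta_k=\delta_{k+1}=r$ while $\mu_k=\mu_{k+1}\in W\Lambda$ fails is therefore at most $a_k/(1-q)^2$. A second application of the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{Prop}\label{cellular}
If $\Prob(\Omega_\infty)=0$, then $\pi_\phi$ is a direct sum of copies of the $\pi_{\phi_w}$ $(w\in W^S)$.
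\end{Prop}
\begin{proof}
In the GNS representation of $\omega$, with cyclic vector $\zeta$, each event gives a projection in the von Neumann algebra generated by $\mathcal{M}$. The projection of $\Omega_w$ is central, since $\Omega_w$ is unaffected by any finite set of sites. By Lemma \ref{drift}, these projections decompose $\omega$ into a countable convex combination of $q$-symmetric states. So we may assume $\Prob(\Omega_w)=1$.

Let $e_n$ be the projection of the event that $\mu_k=w\Lambda$ for all $k>n$. Then $e_n\zeta\to\zeta$. The functional defined by $e_n\zeta$ is the product of $\omega_w$ on the sites $k>n$ with a normal functional on $\B(V^{\otimes n})$. It is thus given by a trace class operator in the irreducible GNS representation of $\omega_w$. The same then holds for the norm limit $\omega$.

Consequently $\omega$ is a countable convex combination of pure states equivalent to $\omega_w$. These are $q$-symmetric, by the face property. By Theorem \ref{germs}, $\pi_\phi$ is contained in a multiple of $\pi_{\phi_w}$.
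\end{proof}

Next we realize $\pi_{\phi_w}$ by Soibel'man's tensor product construction \cite{S}. Let $t_{ab}$ be the usual generators of $\C_q[SU(2)]$, and let $\pi_q$ be its $*$-representation on $l_2=l_2(\mathbb{Z}_+)$ with
\[
\pi_q(t_{11})e_j=\sqrt{1-q^{2j}}\,e_{j-1},\qquad\pi_q(t_{21})e_j=q^je_j .
\]
A tensor product $M$ of modules $V(\lambda)$ is an orthogonal sum of finite-dimensional $U_i$-modules. Applying $\pi_{q_i}$ to the corresponding corepresentation of $\C_{q_i}[SU(2)]$ gives a unitary $u_i^M$ on $l_2\otimes M$.

For $w\in W^S$ choose a reduced expression $w=s_{i_1}\cdots s_{i_l}$. Put $H_w=l_2^{\otimes l}$ and $\xi_w=e_0^{\otimes l}$. Let $u^M=u^M_{i_1}\cdots u^M_{i_l}$ act on $H_w\otimes M$, the $k$th factor using the $k$th copy of $l_2$. These unitaries commute with bounded module maps, and $u^{M\otimes M'}=u^M_{12}u^{M'}_{13}$. Define
\[
Z_\lambda:H_w\to H_w\otimes V(\lambda),\qquad Z_\lambda\xi=u^{V(\lambda)}(\xi\otimes v_\lambda).
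\]
The $Z_\lambda$ satisfy \eqref{relations}. The first two relations are clear. For the third, both sides send $u^{V(\mu)}(\xi\otimes v)$ to $(v,v_\mu)Z_\lambda\xi$, because $\sigma_{\lambda,\mu}(v_\lambda\otimes v)=q^{(\lambda,\mu-\wt v)}v\otimes v_\lambda$. By Proposition \ref{symbols},
\[
\pi_w(c(T))=Z_\lambda^*(1\otimes T)Z_\mu
\]
is therefore a well defined normal $*$-representation of each $A_{S,L}$.

\begin{Prop}\label{model}
The restriction of $\pi_w$ to $A_S$ is irreducible, and $\xi_w$ defines the state $\phi_w$. The norm closure of $\pi_w(A_S)$ contains the compact operators.
\end{Prop}
\begin{proof}
Put $w=s_iw'$ with $i=i_1$. For $\lambda\in P_+$ define the unit vector $v_{w\lambda}$ recursively as a positive multiple of $F_i^mv_{w'\lambda}$, where $m=(w'\lambda,\alpha_i)/d_i$. The Demazure module $D_w(\lambda)=U^+v_{w\lambda}$ is finite-dimensional. It is stable under $F_i$, since $F_iv_{w\lambda}=0$, and it equals $U_iD_{w'}(\lambda)$. By induction,
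\begin{equation}\label{support}
Z_\lambda H_w\subset H_w\otimes D_w(\lambda).
\end{equation}
The only weight of $U_iv_{w\lambda}$ which occurs in $D_{w'}(\lambda)$ is $w'\lambda$. The matrix coefficient of $U_i$ from $v_{w'\lambda}$ to $v_{w\lambda}$ is $t_{21}^m$. As in \cite{S}, induction now gives
\begin{equation}\label{extremal}
\pi_w(C_{v_{w\lambda}})=\bigotimes_{k=1}^l\pi_{q_{i_k}}(t_{21})^{m_k},\qquad m_k=(s_{i_{k+1}}\cdots s_{i_l}\lambda,\alpha_{i_k})/d_{i_k}.
\end{equation}
This operator fixes $\xi_w$. As $Z_\lambda$ is an isometry, $Z_\lambda\xi_w=\xi_w\otimes v_{w\lambda}$. So $\xi_w$ defines $\phi_w$.

For $\lambda=\Lambda$ all $m_k$ are positive, since otherwise a shorter word would carry $\Lambda$ to $w\Lambda$. Put $x_w=C_{v_{w\Lambda}}^*C_{v_{w\Lambda}}$. Then $\pi_w(x_w)$ is positive, injective and compact, and its eigenvalue $1$ is simple.

By \eqref{support} and \eqref{relations}, the range of $Z_{n\Lambda}$ lies in $H_w\otimes D_w(\Lambda)^{\otimes n}$. So the depths $\delta_k$ are bounded in every vector state of $\pi_w$. By Proposition \ref{cellular}, $\pi_w$ is a direct sum of representations $\pi_{\phi_y}$. We have $\phi_y(x_w)=0$ for $y\neq w$ and $\phi_w(x_w)=1$. Hence only $y=w$ occurs, and it occurs once. The last assertion holds for any irreducible algebra containing a nonzero compact operator.
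\end{proof}

We now introduce the energy condition. A homomorphism $h:Q\to\mathbb{R}$ is called a \emph{proper grading} if $h(\alpha_i)\geq0$ for all $i$ and if, for each $r$, only finitely many weights $\mu$ of $V$ satisfy $h(\Lambda-\mu)\leq r$. The height is always proper. So is the grading by loop rotation in affine type, and so is $h=0$ in finite type.

Let $N_h$ act on $V(\lambda)_\mu$ by $h(\lambda-\mu)$. By Proposition \ref{symbols},
\[
\vartheta_t(c(T))=c(e^{-itN_h}Te^{itN_h})
\]
defines a one-parameter group of $*$-automorphisms of $A_S$. For weight vectors $f,v\in V_n$,
\begin{equation}\label{degree}
\vartheta_t(C_f^*C_v)=e^{ith(\wt f-\wt v)}C_f^*C_v .
\end{equation}

\begin{Def}
A normal $*$-representation $\pi$ of $A_S$ has positive energy for $h$ if there is a selfadjoint operator $D\geq0$ such that $\pi(\vartheta_t(a))=e^{itD}\pi(a)e^{-itD}$ for all $a$ and $t$.
\end{Def}

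\begin{Lem}\label{energy}
Let $h$ be a proper grading.\\
{\bf (i)} Each $\pi_w$ has positive energy.\\
{\bf (ii)} Let $\pi$ have positive energy, and let $\xi$ be a unit vector in the spectral subspace of $D$ for $[0,r]$. Then $\Prob(\Omega_\infty)=0$ in the state defined by $\xi$.
\end{Lem}
\begin{proof}
{\bf (i)} The state $\phi_w$ is invariant, so $\pi_w(a)\xi_w\mapsto\pi_w(\vartheta_t(a))\xi_w$ is a unitary group implementing $\vartheta$. The vectors $\pi_w(C_f^*C_v)\xi_w$, with $f,v$ weight vectors in some $V_n$, span a dense subspace by normality. By \eqref{square} and Lemma \ref{Tf}, such a vector is zero unless $\wt f\geq nw\Lambda=\wt v$. By \eqref{degree} the generator of the group is nonnegative.

{\bf (ii)} Let $f,v\in V_n$ be weight vectors with $h(\wt v-\wt f)>r$. By \eqref{degree}, $\pi(C_f^*C_v)\xi$ has negative spectral support for $D$, so it is zero. By \eqref{square} this says $\omega(T_f\otimes\ro vv)=0$. Lemma \ref{Tf} then gives $\omega(\ro ff\otimes\ro vv)=0$.

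Put $\Sigma_n=\sum_{k\leq n}h(\Lambda-\mu_k)$. On the first $2n$ sites $\omega$ is supported in $V_n\otimes V_n$. Summing over orthonormal weight bases, we find that almost surely
\[
\Sigma_{2n}-\Sigma_n\leq\Sigma_n+r\qquad\text{for all }n.
\]
Hence $\Sigma_{2^j}\leq2^j(\Sigma_1+r)$ for all $j$. But $\Sigma_n/n\to\infty$ on $\Omega_\infty$, because $h$ is proper.
\end{proof}

We arrive at the main result of the paper.

\begin{Thm}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, $S\subsetneq I$, $q\in(0,1)$, and let $h$ be a proper grading.\\
{\bf (i)} The $\pi_w$ $(w\in W^S)$ form a complete set of mutually inequivalent irreducible normal $*$-representations of $A_S$ of positive energy.\\
{\bf (ii)} A normal $*$-representation has positive energy if and only if it is a direct sum of copies of the $\pi_w$. In particular, the condition does not depend on $h$.\\
{\bf (iii)} A normal $*$-representation whose kernel contains some $\Ker\pi_y$ has positive energy.
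\end{Thm}
\begin{proof}
Vectors with bounded spectral support are dense. So {\bf (ii)} follows from Lemma \ref{energy} and Propositions \ref{cellular} and \ref{model}. Since the $\pi_w\simeq\pi_{\phi_w}$ are irreducible and mutually inequivalent, {\bf (i)} follows.

For {\bf (iii)}, let $T$ project onto the orthogonal complement of $D_y(\Lambda)^{\otimes n}$. Then $c(\Pi T\Pi)\in\Ker\pi_y$. So the depths are bounded in every vector state of the given representation, and Proposition \ref{cellular} applies.
\end{proof}

Let $\chi$ be a unitary character of $L$. Put $\pi_{w,\chi}(a)=\chi(\nu)\pi_w(a)$ for $a\in A_{S,L}$ of degree $\nu$.

\begin{Thm}\label{bundles}
The $\pi_{w,\chi}$ $(w\in W^S$, $\chi\in\widehat L)$ form a complete set of mutually inequivalent irreducible normal $*$-representations of $A_{S,L}$ whose restriction to $A_S$ has positive energy.
\end{Thm}
\begin{proof}
The $\pi_{w,\chi}$ have the stated properties by Theorem \ref{main}. Let $\pi$ be any representation with these properties. Let $H^w$ be the set of vectors $\xi$ which define the functional $\|\xi\|^2\phi_w$ on $A_S$. It is a closed subspace, namely the common fixed space of the positive contractions $\pi(C_{v_{nw\Lambda}}^*C_{v_{nw\Lambda}})$. By Theorem \ref{main}, $H^w\neq0$ for some $w$.

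For $\nu\in L$ write $\nu=\mu-\lambda$ with $\lambda,\mu\in P_+(S^c)$, and put $g_\nu=C_{v_{w\lambda}}^*C_{v_{w\mu}}$. By \eqref{extremal}, $\pi_w(g_\nu)\xi_w=\xi_w$. Hence $\phi_w(g_\nu^*ag_\nu)=\phi_w(a)$ for $a\in A_S$, and $\pi(g_\nu)$ maps $H^w$ isometrically into itself. If $b$ is homogeneous and $\pi_w(b)\xi_w=0$, then $\phi_w(b^*b)=0$, so $\pi(b)H^w=0$. Taking $b=g_0-1$ and $b=g_\nu g_{\nu'}-g_{\nu+\nu'}$, we see that the $\pi(g_\nu)$ define a unitary representation of $L$ on $H^w$.

For $a$ of degree $\nu$ and $\xi,\xi'\in H^w$, polarization gives
\[
(\pi(a)\xi,\pi(g_\nu)\xi')=\phi_w(g_\nu^*a)(\xi,\xi')=(\pi_w(a)\xi_w,\xi_w)(\xi,\xi').
\]
So the compression of $\pi(a)$ to $H^w$ is $(\pi_w(a)\xi_w,\xi_w)\pi(g_\nu)$. These compressions commute. By irreducibility they span a weakly dense subspace of $\B(H^w)$. Thus $\dim H^w=1$, and $L$ acts on $H^w$ by a character $\chi$. A unit vector of $H^w$ then defines the same state as $\xi_w$ does in $\pi_{w,\chi}$, so $\pi\simeq\pi_{w,\chi}$. Finally, the restriction to $A_S$ determines $w$, and the action on $H^w$ determines $\chi$.
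\end{proof}

\section{The remaining $*$-representations of $A_S$}
We first compare the $\pi_w$ along the Bruhat order on $W^S$.

\begin{Lem}\label{embed}
Let $y<w$ in $W^S$, $n\geq1$ and $\epsilon>0$. There is an isometry $J:H_y\otimes\C^2\to H_w$ such that
\[
\|\pi_w(c(T))J-J(\pi_y(c(T))\otimes1)\|\leq\epsilon\|T\|\qquad(T\in\B(V_n)).
\]
\end{Lem}
\begin{proof}
By Proposition \ref{model}, we may define $\pi_y$ by a reduced subword of the word chosen for $w$. For $s=1,2$ put $\zeta_s=m^{-1/2}(e_{sm}+\dots+e_{sm+m-1})$. These two vectors are orthonormal. As $m\to\infty$ we have $\|\pi_{q_i}(a)\zeta_s-\varepsilon(a)\zeta_s\|\to0$ for the generators $a=t_{ab}$, and hence for every $a\in\C_{q_i}[SU(2)]$.

Let $J$ send the tensor product of $\xi$ with the $s$th basis vector of $\C^2$ to the vector obtained from $\xi$ by inserting $\zeta_s$ at all omitted positions. For a weight vector $v$, the operator $\pi_w(C_v)$ is a finite sum of operators $\bigotimes_k\pi_{q_{i_k}}(a_k)$. Replacing $\pi_{q_{i_k}}$ by $\varepsilon$ at the omitted positions gives $\pi_y(C_v)$, and likewise for $C_v^*$. So the norm in the statement tends to $0$ for $T=\ro uv$. By \eqref{support}, only finitely many matrix entries of $T$ contribute, so the convergence is uniform for $\|T\|\leq1$.
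\end{proof}

\begin{Cor}\label{bruhat}
If $y\leq w$, then $\|\pi_y(a)\|\leq\|\pi_w(a)\|$ for all $a\in A_S$. Otherwise $\pi_w(x_y)=0$. In particular, $\Ker\pi_w\subset\Ker\pi_y$ if and only if $y\leq w$.
\end{Cor}
\begin{proof}
The first assertion follows from Lemma \ref{embed}. If $\pi_w(x_y)\neq0$, then $v_{y\Lambda}\in D_w(\Lambda)$ by \eqref{support}. We show by induction on the length of $w$ that this forces $y\leq w$. The case $w=e$ is clear.

Write $D_w(\Lambda)=U_iD_{w'}(\Lambda)$ as before. The orthogonal projection of $D_{w'}(\Lambda)$ to the irreducible $U_i$-module $U_iv_{y\Lambda}$ is nonzero and $E_i$-stable. So it contains the highest weight vector, whose weight is $y\Lambda$ or $s_iy\Lambda$. Both weights have multiplicity one in $V$, so this vector lies in $D_{w'}(\Lambda)$. The induction hypothesis and the subword property give $y\leq w$.
\end{proof}

Let $\mathcal{C}=\bigotimes_{k\geq1}M_2(\C)$ be the CAR algebra.

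\begin{Prop}\label{functor}
Let $w_1<w_2<\cdots$ be an infinite chain in $W^S$. There is a fully faithful $*$-functor $\varrho\mapsto\pi_\varrho$ from the unital $*$-representations of $\mathcal{C}$ to the normal $*$-representations of $A_S$. It preserves separability of the Hilbert space, and $\Ker\pi_\varrho=\bigcap_k\Ker\pi_{w_k}$ whenever $\varrho\neq0$.
\end{Prop}
\begin{proof}
Write $(\pi_k,H_k)$ for $(\pi_{w_k},H_{w_k})$, and fix an orthonormal basis of each $H_k$. We choose isometries $J_k:H_k\otimes\C^2\to H_{k+1}$ recursively, and regard them as inclusions. Starting from $n_0=0$ and $\epsilon_0=1$, step $k$ goes as follows.

Choose a nonzero finite-dimensional subspace $M_k\subset H_k$ which contains $M_{k-1}\otimes\C^2$, and which contains $\xi\otimes(\C^2)^{\otimes(k-j)}$ whenever $j\leq k$ and $\xi$ is among the first $k$ basis vectors of $H_j$. Let $e_{rs}$ be matrix units for $M_k$, and put $\eta_k=2^{-k}/\dim M_k$. By Proposition \ref{model} there are $b_{rs}\in A_S$ with $\|\pi_k(b_{rs})-e_{rs}\|\leq\eta_k$. Choose $n_k>n_{k-1}$ such that all $b_{rs}$ lie in $c(\B(V_{n_k}))$. Choose $0<\epsilon_k\leq\epsilon_{k-1}/2$ with $2\epsilon_k\|b_{rs}^{(n_k)}\|\leq\eta_k$ for all $r,s$. Finally take $J_k$ from Lemma \ref{embed}, applied with $n_k$ and $\epsilon_k$.

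Let $\varrho$ act on $G_1$. The tensor factors of $\mathcal{C}$ give decompositions $G_k=\C^2\otimes G_{k+1}$. Hence the $J_k$ give inclusions $H_k\otimes G_k\subset H_{k+1}\otimes G_{k+1}$. Let $H$ be the completion of the union. For $a\in A_S$, the uniformly bounded operators $\pi_k(a)\otimes1$, extended by zero, converge strongly to an operator $\pi_\varrho(a)$ on $H$. Indeed, summing the estimates of Lemma \ref{embed} gives
\begin{equation}\label{error}
\bigl\|(\pi_\varrho(a)-\pi_k(a)\otimes1)|_{H_k\otimes G_k}\bigr\|\leq2\epsilon_k\|a^{(n_k)}\|\qquad(a\in c(\B(V_{n_k}))).
\end{equation}
Thus $\pi_\varrho$ is a $*$-representation. It is normal, because on each $\B(V_n)$ its matrix coefficients are norm limits of normal functionals. By \eqref{error} and Corollary \ref{bruhat}, $\|\pi_\varrho(a)\|=\sup_k\|\pi_k(a)\|$ when $\varrho\neq0$. This gives the kernel.

An operator $X\in\varrho(\mathcal{C})'$ has the form $1\otimes X^{[k]}$ on $G_1=(\C^2)^{\otimes(k-1)}\otimes G_k$. The operators $1\otimes X^{[k]}$ on $H_k\otimes G_k$ are compatible, and they define $\widehat X\in\pi_\varrho(A_S)'$. The map $X\mapsto\widehat X$ is an injective $*$-homomorphism. We show that it is surjective.

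Let $Y\in\pi_\varrho(A_S)'$ with $\|Y\|\leq1$, and let $Y_k$ be its compression to $M_k\otimes G_k$. Applying \eqref{error} to $b_{rs}$ and $b_{rs}^*$ gives $\|[Y_k,e_{rs}\otimes1]\|\leq4\eta_k$. So the operator
\[
\sum_r(e_{r1}\otimes1)Y_k(e_{1r}\otimes1)=1\otimes X_k,\qquad X_k\in\B(G_k),\quad\|X_k\|\leq1,
\]
is within $4\cdot2^{-k}$ of $Y_k$. Regard $X_k$ as an operator on $G_1$. It commutes with the first $k-1$ factors of $\mathcal{C}$, so a weak limit point $X$ of the $X_k$ lies in $\varrho(\mathcal{C})'$. For $j\leq k$ we have
\[
M_j\otimes G_j=\bigl(M_j\otimes(\C^2)^{\otimes(k-j)}\bigr)\otimes G_k\subset M_k\otimes G_k .
\]
Compressing to this subspace and passing to the limit gives $Y_j=1\otimes X^{[j]}$. The union of the $M_j\otimes G_j$ is dense in $H$, so $Y=\widehat X$.

The construction respects direct sums. Applied to $\varrho\oplus\varrho'$, the above therefore identifies the intertwiners from $\varrho$ to $\varrho'$ with those from $\pi_\varrho$ to $\pi_{\varrho'}$.
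\end{proof}

Together with Proposition \ref{injective}, this determines the exact range of the unrestricted correspondence with Schubert cells.

\begin{Thm}\label{wild}
{\bf (i)} If $W^S$ is finite, every normal $*$-representation of $A_S$ is a direct sum of copies of the $\pi_w$.\\
{\bf (ii)} If $W^S$ is infinite, it contains an infinite chain $w_1<w_2<\cdots$. For every such chain, $\bigcap_k\Ker\pi_{w_k}$ is the kernel of a continuum of mutually inequivalent irreducible normal $*$-representations. None of them has positive energy.\\
{\bf (iii)} If $W^S$ is infinite, a factor with separable predual is isomorphic to the commutant of a normal $*$-representation of $A_S$ on a separable Hilbert space if and only if it is injective.
\end{Thm}
\begin{proof}
{\bf (i)} Choose $w\in W^S$ with $w\Lambda$ of maximal depth. Then $F_iv_{w\Lambda}=0$ for all $i$, so $V=D_w(\Lambda)$ is finite-dimensional. Hence $h=0$ is proper, and Theorem \ref{main} applies with $D=0$.

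{\bf (ii)} Deleting the first letter of a reduced word preserves $W^S$, and there are finitely many elements of each length. So K\"onig's lemma gives a chain. The algebra $\mathcal{C}$ has a continuum of inequivalent irreducible representations, and we apply Proposition \ref{functor} to them. The resulting kernel contains no $x_{w_k}$. By Corollary \ref{bruhat} it is therefore not the kernel of any $\pi_w$.

{\bf (iii)} Necessity is Proposition \ref{injective}. Conversely, represent the given injective factor on a separable space so that its commutant is infinite. By the theorems of Connes \cite{Co} and Elliott \& Woods \cite{EW}, this commutant is generated by a representation $\varrho$ of $\mathcal{C}$. Then $\pi_\varrho(A_S)'\simeq\varrho(\mathcal{C})'$ is the given factor.
\end{proof}

\begin{rem}
By Corollary \ref{bruhat} and Theorem \ref{wild}, the map $X\mapsto\bigcap_{w\in X}\Ker\pi_w$ is an injection from the nonempty directed lower sets of $W^S$ into the set of kernels of irreducible normal $*$-representations. We have not determined whether it is surjective when $W^S$ is infinite.
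\end{rem}

\end{document}
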